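\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Birman--Hilden inclusion outside the stable range]{The Birman--Hilden inclusion in twisted homology outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi proved that the Birman--Hilden inclusion $\phi\colon\Br_{2g+1}\to\Gamma_{g,1}$ is trivial in homology with coefficients in $H_1(\Sigma_{g,1})$ up to degree roughly $\frac23g$. We prove that for $g\geq2$ it is trivial in every degree outside the interval $[g,2g-2]$, with the possible exception of degree $4$ in genus $5$. We also prove that it is non-trivial in degree $2g-2$ whenever $g-1$ is a power of $2$. So triviality in all degrees fails in arbitrarily large genus.
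\end{abstract}

\maketitle

\section{Introduction}
The surface $\Sigma_{g,1}$ of genus $g$ with one boundary component is a double cover of the disc, branched over $2g+1$ points. Lifting diffeomorphisms gives the Birman--Hilden inclusion $\phi\colon\Br_{2g+1}\to\Gamma_{g,1}$ of a braid group into a mapping class group \cite{BH}.

Song and Tillmann \cite{SoT} and Segal and Tillmann \cite{SeT} showed that, in the stable range, $\phi$ is trivial in reduced homology with constant coefficients. Bianchi obtained the corresponding result for the symplectic representation $\H=H_1(\Sigma_{g,1};\Z)$. We also write $\H$ for its pull-back along $\phi$.

\begin{thm}[Bianchi \cite{Bianchi}]\label{thm:Bianchi}
The map
\begin{equation}\label{eq:map}
\phi_*\colon H_k(\Br_{2g+1};\H)\to H_k(\Gamma_{g,1};\H)
\end{equation}
is trivial for $k\leq\frac23g-\frac53$.
\end{thm}

His proof factors \eqref{eq:map} through a group which vanishes by Harer's stability theorem, so it is confined to the stable range. To our knowledge no better slope has appeared since. The source of \eqref{eq:map} was computed by Callegaro and Salvetti \cite{CS}; it is an $\F$-vector space, non-zero exactly for $1\leq k\leq 2g-1$. Our first result goes beyond the stable range.

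\begin{thm}\label{thm:vanishing}
Let $g\geq2$ and $(g,k)\neq(5,4)$. The map \eqref{eq:map} is trivial for $k\leq g-1$ and for $k\geq 2g-1$.
\end{thm}

One may hope that for large $g$ the map is trivial in all degrees. For constant field coefficients, triviality in unstable degrees was posed as a question by B\"odigheimer and Tillmann \cite{BT}. For coefficients in $\H$ it is false.

\begin{thm}\label{thm:nonvanishing}
Let $g=2^j+1$ with $j\geq0$. The map \eqref{eq:map} is non-trivial for $k=2g-2$.
\end{thm}

Thus the bound $k\geq2g-1$ is sharp for infinitely many $g$. The bound $k\leq g-1$ is sharp for $g=2$. We do not know whether it is sharp for $g\geq3$, and we do not claim that the slope $1$ is optimal. The case $(g,k)=(5,4)$, which depends on a single class, also remains open.

To prove theorem \ref{thm:vanishing} we use Cohen's computations \cite{Cohen} to generate the mod $2$ twisted homology from two classes of genus one, by operations that also exist for mapping class groups. A few relations in small genus then suffice. Propagating relations by $E_2$-operations is an idea from \cite{SoT,SeT,BT}, and relations of a similar kind are studied in \cite{GKRW,BBK}. Homological stability is used only once, for $H_3$ in genus $5$.

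To prove theorem \ref{thm:nonvanishing} we build a cohomology class by transfer from the stabiliser of an isotropic subspace of $\H\otimes\F$. Detecting unstable classes by transfers from parabolic subgroups is the method of Lahtinen and Sprehn \cite{LS} for finite general linear groups. We combine it with a character defined by mapping tori, in the spirit of Heap \cite{Heap} and Sato \cite{Sato}.

\section{Preliminaries}
If $\gamma_1,\dots,\gamma_k$ are commuting elements of a group which fix a vector $v$ of a module, we write $[\gamma_1,\dots,\gamma_k]\otimes v$ for the resulting \emph{abelian cycle} in $H_k$. It is alternating in the $\gamma_i$, additive in $v$ and in each $\gamma_i$, and invariant under conjugation. We write $\delta$ for the Bockstein from mod $2$ to integral homology, with twisted or constant coefficients.

\subsection{Braid groups}\label{subsec:braid}
Let $C_n\simeq B\Br_n$ be the space of unordered configurations of $n$ points in the disc, and let $C_{n-1,1}$ be its $n$-fold cover in which one point is white. The standard generators of $\Br_n$ are $\sigma_1,\dots,\sigma_{n-1}$, and $\Delta_n^2$ is the full twist. These spaces are components of the free $E_2$-algebra on two points, whose mod $2$ homology carries a product, a Browder bracket $[-,-]$ and an operation $\xi$. Let $x_0$ and $z_0$ be the classes of a black and a white point, and set
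\[
x_{i}=\xi x_{i-1}\in H_{2^i-1}(C_{2^i};\F),\qquad z_{j}=[x_0,z_{j-1}]\in H_j(C_{j,1};\F).
\]

\begin{thm}[Cohen \cite{Cohen}]\label{thm:Cohen}
The ring $A=\bigoplus_nH_*(C_n;\F)$ is $\F[x_0,x_1,\dots]$, and $\bigoplus_nH_*(C_{n-1,1};\F)$ is the free $A$-module on $z_0,z_1,\dots$. The bracket is a derivation in each variable, it vanishes on $A\otimes A$, and $[x_1,y]=[x_0,[x_0,y]]$. For $i\geq1$ the mod $2$ Bockstein of $x_{i+1}$ is $x_i^2$.
\end{thm}

Moreover $H_2(\Br_4;\Z)=\Z/2$ \cite{Arnold}. The abelian cycle $[\sigma_1,\sigma_3]$ generates this group, since it reduces to $x_1^2$.

For $N=2^r$ we need two further facts about the generator $x_r$ of $H_{N-1}(\Br_N;\F)$.
\begin{itemize}
\item[(B1)] The class $w_{N-1}$ of the permutation representation is non-zero on $x_r$ \cite{Fuks}.
\item[(B2)] The image of $x_r$ in $H_*(\Sym_N;\F)$ comes from the subgroup $V=(\Z/2)^r$ acting on itself by translations. This holds for every $r$-fold iterated Dyer--Lashof operation on the class of a point, by Steenrod's formula for the diagonal; see \cite[Chapter 3]{MM}.
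\end{itemize}

\subsection{Mapping class groups}
Let $\Gamma_{g,m}$ be the mapping class group of the surface $\Sigma_{g,m}$ with $m$ boundary components, and let $T_c$ be the Dehn twist about $c$. For $g\geq3$ the group $\Gamma_{g,m}$ is perfect \cite{Korkmaz}. Harer's theorem \cite{Harer}, with the range of \cite{Boldsen,RW}, says that $H_k(\Gamma_{g,1})\to H_k(\Gamma_{g,2})$ is an isomorphism for $k\leq\frac23g$, with any constant coefficients.

Let $\cS_g\to B\Gamma_{g,1}$ be the universal surface bundle, with its section at the boundary. The Serre spectral sequence gives
\begin{equation}\label{eq:shift}
H_k(\Gamma_{g,1};\H\otimes R)\cong H_{k+1}(\cS_g,B\Gamma_{g,1};R)
\end{equation}
for $R=\Z,\F$. We write $\bH=\H\otimes\F$, and $\omega$ for the intersection form on $\bH$.

\begin{lem}\label{lem:stable}
$H_2(\Gamma_{5,1};\bH)=0$.
\end{lem}
\begin{proof}
The unit vertical tangent bundle of $\cS_5$ is a $B\Gamma_{5,2}$; see \cite[Section 2]{Bianchi}. Hence $H_1(\cS_5;\F)=0$, and by the Gysin sequence $H_3(\Gamma_{5,2};\F)\to H_3(\cS_5;\F)$ is onto. By stability the section is then onto on $H_3(-;\F)$. It is injective in all degrees, so \eqref{eq:shift} gives the claim.
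\end{proof}

\subsection{The Birman--Hilden inclusion}
We refer to \cite{FM} for the following facts. Let $n=2g+1$. We have $\phi(\sigma_i)=T_{c_i}$ for a chain of curves $c_1,\dots,c_{2g}$; we orient them and use the same names for their homology classes. Away from a collar of the boundary, $\phi(\Delta_n^2)$ is the deck involution, and it acts on $\H$ as $-1$.

Sending $c_i$ to the sum of the $i$-th and $(i+1)$-st basis vectors identifies $\bH$ with the submodule of vectors of even weight in the permutation module $\F^n$. The form $\omega$ becomes the dot product.

\begin{lem}\label{lem:onto}
The groups $H_k(\Br_n;\H)$ are killed by $2$. Hence the Bockstein $\delta\colon H_{k+1}(\Br_n;\bH)\to H_k(\Br_n;\H)$ is onto.
\end{lem}
\begin{proof}
The first statement is in \cite{CS}. It also follows because the central element $\Delta_n^2$ acts as $-1$ on $\H$ and as the identity on homology.
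\end{proof}

\section{A module structure on twisted homology}
Consider
\[
\cM=\bigoplus_{g\geq1,\ d\geq0}H_d(\Br_{2g+1};\bH),
\]
bigraded by the \emph{genus} $g$ and the \emph{degree} $d$. By Shapiro's lemma $H_*(\Br_n;\F^n)=H_*(C_{n-1,1};\F)$. For odd $n$ the sum map $\F^n\to\F$ is split, with kernel $\bH$. So $H_*(\Br_n;\bH)$ is the kernel of the map $H_*(C_{n-1,1};\F)\to H_*(C_n;\F)$ which forgets the colour.

This map sends $z_0$ to $x_0$, and $z_j$ to $0$ for $j\geq1$. Therefore $\cM$ has a basis consisting of the classes $pz_j$, where $j\geq1$ and $p\in A$ is a monomial in which the exponent of $x_0$ has the parity of $j$.

Let $s$ be multiplication by $x_0^2$ and let $t=[x_1,-]$. By theorem \ref{thm:Cohen} we have $t(pz_j)=pz_{j+2}$. This proves the following lemma, which agrees with the Poincar\'e series in \cite{CS}.

\begin{lem}\label{lem:free}
$\cM$ is a free module over $Q=\F[s,t,x_1,x_2,\dots]$ on the classes $e=x_0z_1$ and $f=z_2$. The bidegrees are
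\[
\begin{array}{c|ccccc}
 & s & t & x_i & e & f\\ \hline
\text{genus} & 1 & 1 & 2^{i-1} & 1 & 1\\
\text{degree} & 0 & 2 & 2^i-1 & 1 & 2
\end{array}
\]
\end{lem}

We now compare these operations with $\phi$. Let $D$ be a disc with $2g+2h+1$ marked points, and let $D'$ be a subdisc containing $2g+1$ of them. The annulus $D\setminus D'$ is covered by a surface $\Sigma_{h,2}$. A mapping class of the marked annulus has a unique lift fixing the outer boundary. On the inner boundary this lift is either the identity or the deck involution. This defines a homomorphism to $\Z/2$, whose kernel we call $E_h$. We obtain a commutative square
\[
\begin{tikzcd}
E_h\times\Br_{2g+1}\ar[r]\ar[d,"\phi\times\phi"] & \Br_{2g+2h+1}\ar[d,"\phi"]\\
\Gamma_{h,2}\times\Gamma_{g,1}\ar[r] & \Gamma_{g+h,1}.
\end{tikzcd}
\]
The inclusion $H_1(\Sigma_{g,1})\subset H_1(\Sigma_{g+h,1})$ is equivariant, with the first factors acting trivially on its source. So both rows define products of a class $u$ with constant coefficients and a class $y$ with twisted coefficients, over $\Z$ and over $\F$, and
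\begin{equation}\label{eq:product}
\phi_*(u\cdot y)=\phi_*(u)\cdot\phi_*(y).
\end{equation}

Modulo $2$, the upper product inserts a configuration with a white point into $D'$. Therefore the operations of $Q$ are products of this kind.
\begin{itemize}
\item A monomial of genus $h$ in $s,x_1,x_2,\dots$ is a class in $H_*(\Br_{2h};\F)$. It acts through the map $\Br_{2h}\to E_h$ given by a disc in the annulus. This map does land in $E_h$, because half twists lift to Dehn twists.
\item The operation $t$ is the product with the abelian cycle $[\sigma,P]\in H_2(E_1)$. Here $\sigma$ is the half twist of the two points, and $P$ carries the pair once around $D'$. We have $P\in E_1$, because $P$ is the product of two conjugate elements, each moving one of the points around $D'$.
\end{itemize}

\section{Vanishing of $\phi_*$}
Let $\cK\subset\cL\subset\cM$ be the kernels of $\phi_*$ and of $\phi_*\circ\delta$ respectively. Thus $y\in\cL$ if and only if $\phi_*(y)$ is the reduction of an integral class. By lemma \ref{lem:onto}, the map \eqref{eq:map} is trivial exactly when $\cL$ contains all classes of genus $g$ and degree $k+1$. We first collect some relations, and then apply them to the basis of lemma \ref{lem:free}.

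\subsection{Relations in small genus}
\begin{lem}\label{lem:operations}
The subspace $\cK$ is a $Q$-submodule containing $s^2x_1\cM$. The subspace $\cL$ is preserved by $s$, $t$, $x_1$, $x_2^2$ and $s^2x_2$.
\end{lem}
\begin{proof}
The first statement follows from \eqref{eq:product} and $H_1(\Gamma_{3,2};\F)=0$. For the second it suffices, again by \eqref{eq:product}, to check that the image of each listed class in $H_*(\Gamma_{h,2};\F)$ lifts to integral homology. This is clear for $s$, $t$ and $x_1$. It holds for $x_2^2$, which is the mod $2$ Bockstein of $x_3$.

The class $\delta(s^2x_2)$ is a multiple of $[\sigma_1,\sigma_3]$. The latter maps to an abelian cycle $[T_c,T_{c'}]\in H_2(\Gamma_{4,2};\Z)$, with $c,c'$ disjoint and $c$ non-separating. Cutting along $c$ leaves a connected surface of genus $3$. So $T_{c'}$ is a product of commutators in the centraliser of $T_c$, and the cycle vanishes.
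\end{proof}

\begin{lem}\label{lem:relations}
We have $se,\,s^4f\in\cK$ and $e,\,sf,\,tf\in\cL$.
\end{lem}
\begin{proof}
Lemma \ref{lem:stable} gives $s^4f\in\cK$.

By lemmas \ref{lem:onto} and \ref{lem:free} we have $H_1(\Br_3;\H)=\Z/2$. Its generator $\tilde e$ reduces to $e$ and equals $\delta f$. In particular $e\in\cL$. Every $1$-cycle is homologous to one of the form $[\sigma_1]\otimes v_1+[\sigma_2]\otimes v_2$, and the cycle condition forces $v_i\in\Z c_i$. The classes $[\sigma_i]\otimes c_i$ are conjugate up to sign, so $\tilde e=[\sigma_1]\otimes c_1$. It remains to show that $\phi_*$ kills the integral classes $s\tilde e$ and $t\tilde e$ of genus $2$.

For $s\tilde e$ this also follows from Morita's computation of $H_1(\Gamma_{g,1};\H)$ \cite{Morita}, but we argue directly. Choose a curve $c$ disjoint from $c_1$ and homologous to $c_3\pm c_1$. Then $T_cT_{c_3}^{-1}$ commutes with $T_{c_1}$ and sends the class $c_4$ to $c_4\pm c_1$. Hence $[T_{c_1}]\otimes c_4=[T_{c_1}]\otimes(c_4\pm c_1)$, that is, $[T_{c_1}]\otimes c_1=0$.

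Next, $t\tilde e=[\sigma_4,P,\sigma_1]\otimes c_1$, where $P$ carries the points $4,5$ around $1,2,3$. Write $P=P'P''$, where $P'$ carries them around $1,2$ and $P''$ carries them around $3$. Both factors commute with $\sigma_1$ and $\sigma_4$. Both fix the class $c_1$, because $P$ and $P''\in\langle\sigma_3,\sigma_4\rangle$ do. The factor $P''$ contributes nothing, as $[\sigma_4,P'']$ lies in $H_2(\langle\sigma_3,\sigma_4\rangle;\Z)=H_2(\Br_3;\Z)=0$.

Up to inversion and powers of $\sigma_1$ and $\sigma_4$, the braid $P'$ is the Dehn twist about a curve enclosing the points $1,2,4,5$. This curve has two lifts $d$ and $d'$, so
\[
\pm\phi_*(t\tilde e)=[T_{c_4},T_d,T_{c_1}]\otimes c_1+[T_{c_4},T_{d'},T_{c_1}]\otimes c_1 .
\]
The element $\phi(\Delta_5^2)$ commutes with $T_{c_1}$ and $T_{c_4}$, exchanges $d$ and $d'$, and negates the class $c_1$. Conjugating by it shows that the two terms are opposite.
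\end{proof}

\subsection{Proof of theorem \ref{thm:vanishing}}
We must show that $\cL$ contains every monomial of genus $g\geq2$ and degree $d$ such that $d\leq g$ or $d\geq2g$, unless $g=d=5$.

The only monomial with $d\geq2g$ is $t^{g-1}f$. It lies in $\cL$ by lemmas \ref{lem:operations} and \ref{lem:relations}.

Now let $d\leq g$. The difference between degree and genus is $-1$ for $s$. It is $0$ for $x_1$ and $e$, it is $1$ for $t$, $x_2$ and $f$, and it is at least $3$ for the remaining $x_i$.

A monomial $qe$ with $d\leq g$ is therefore either a multiple of $se$, or equal to $x_1^{g-1}e$. In both cases it lies in $\cL$.

A monomial $qf$ which is a multiple of $s^4f$ lies in $\cK$. The others with $d\leq g$ have the form
\[
s^c\,t^a\,x_1^b\,x_2^m\,f,\qquad 1+a+m\leq c\leq3 .
\]
We distinguish three cases.
\begin{itemize}
\item If $m$ is even, the monomial arises from $sf$ by applying $s$, $t$, $x_1$ and $x_2^2$, so it lies in $\cL$.
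\item If $m=1$ and $c=3$, it equals $t^ax_1^b(s^2x_2)(sf)$, so it lies in $\cL$.
\item If $m=1$ and $c=2$, then $a=0$. For $b\geq1$ the monomial lies in $s^2x_1\cM\subset\cK$.
\end{itemize}
The only monomial left is $s^2x_2f$, which has $g=d=5$. \qed

\section{A twisted characteristic class}
In this section $g\geq3$ and $\Gamma=\Gamma_{g,1}$. Let $X$ be the finite set of $3$-dimensional isotropic subspaces of $\bH$. For $I\in X$ let $\Gamma_I$ be its stabiliser, and let $G=I^*$ be the dual space. We define three cohomology classes of $\Gamma_I$ and transfer a product of them to $\Gamma$.

\subsection{Two classes of $\GL(I)$}
Let $\rho$ be the real permutation representation of the affine group $G\rtimes\GL(I)$ on the eight points of $G$. Let $\mu\in H^2(\GL(I);\F)$ be the restriction of $w_2(\rho)$.

The restriction of $\rho$ to $G$ is the regular representation, whose Stiefel--Whitney classes of positive degree are the Dickson invariants, of degrees $4$, $6$ and $7$. So $w_2(\rho)$ vanishes on $G$. In the Lyndon--Hochschild--Serre spectral sequence it therefore determines a class
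\[
\eta\in E_\infty^{1,1}\subset H^1(\GL(I);H^1(G;\F))=H^1(\GL(I);I).
\]

\begin{lem}\label{lem:eta}
Let $\tau\in\GL(I)$ be an involution fixing a non-zero $u\in G$. The class $u(\eta)\in H^1(\langle\tau\rangle;\F)$ is non-zero if and only if $\tau$ acts non-trivially on $\ker u\subset I$.
\end{lem}
\begin{proof}
By naturality, $u(\eta)$ is given by the coefficient of $u^*\tau^*$ in the restriction of $w_2(\rho)$ to $\langle u\rangle\times\langle\tau\rangle$, where $u^*,\tau^*$ is the dual basis of $H^1$.

Since $\dim I=3$, the involution $\tau$ is a transvection $v\mapsto v+u_0(v)v_0$ with $u_0(v_0)=u(v_0)=0$. It acts trivially on $\ker u$ exactly when $u=u_0$. It fixes the four points of $G$ which vanish on $v_0$, and these contribute $(1+u^*)^2$ to the total Stiefel--Whitney class. On the other four points it acts as the translation by $u_0$. These contribute $(1+u^*+\tau^*)^2$ if $u=u_0$, and $(1+u^*)(1+\tau^*)(1+u^*+\tau^*)$ otherwise. The term $u^*\tau^*$ occurs only in the second case.
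\end{proof}

\subsection{A character of $\Gamma_I$}
\begin{lem}\label{lem:chi}
There is a homomorphism $\chi\colon\Gamma_I\to\F$ with $\chi(T_a^2)=1$ for every simple closed curve $a$ such that $\omega(a,I)\neq0$.
\end{lem}
\begin{proof}
Let $v_1,v_2,v_3$ be a basis of $H^1(G;\F)$. The cubic form
\[
\nu=\sum_iv_i^3+\sum_{i<j}v_i^2v_j+v_1v_2v_3\in H^3(G;\F)
\]
takes the value $1$ at each non-zero point of $G$. The cubic forms vanishing on all of $G$ are spanned by the classes $v_i^2v_j+v_iv_j^2=\Sq^1(v_iv_j)$, which are zero on integral homology. Hence $\nu\colon H_3(G;\Z)\to\F$ is $\GL(I)$-invariant.

Cap off $\Sigma_{g,1}$ to a closed surface $\Sigma$, with basepoint in the cap and fundamental group $\pi$. The form $\omega$ gives a $\Gamma_I$-equivariant homomorphism $p\colon\pi\to G$. The class $p_*[\Sigma]\in H_2(G;\Z)=\Lambda^2G$ is the restriction of $\omega$ to $I$, so it is zero.

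Let $\Phi$ be a free group with a homomorphism to $\Gamma_I$. For $K=\pi$ and $K=G$ there is a natural exact sequence of integral homology groups
\[
0\to H_3(K)_\Phi\to H_3(K\rtimes\Phi)\to H_1(\Phi;H_2(K))\to0 .
\]
As $p_*[\Sigma]=0$, the map $p$ sends $H_3(\pi\rtimes\Phi)=H_1(\Phi)$ into $H_3(G)_\Phi$. Composing with $\nu$ gives a homomorphism $\Phi\to\F$. By naturality its value on an element can be computed with $\Phi=\Z$, so it depends only on the image of that element in $\Gamma_I$. Taking $\Phi\to\Gamma_I$ surjective defines $\chi$.

The element $T_a^2$ acts trivially on $G$. Let $W$ be its mapping torus. Then $\chi(T_a^2)$ is the value of $\nu$ on the image of $[W]$ under any map $W\to BG$ inducing $p$ on the fibre. Indeed, two such maps differ by an automorphism of $G\times\Z$ fixing $G$, and the image of $[W]$ in $H_3(G\times\Z)$ lies in $H_3(G)$.

Choose $q\colon\Sigma\to BG$ inducing $p$ such that, on an annular neighbourhood $R$ of $a$, it factors as $R\to a\to B\langle p(a)\rangle=\RP^\infty$. Since $p(a)$ has order $2$, the maps $q|_R$ and $qT_a^2|_R$ are homotopic in $\RP^\infty$ relative to $\partial R$. This gives a map $W\to BG$. Outside the part swept out by $R$ it agrees with $\Sigma\times S^1\to\Sigma\to BG$, which represents zero in $H_3(G)$.

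The difference of these two cycles is a map $W'\to\RP^\infty$, where $W'$ is the mapping torus of $T_a^2$ on the double of $R$. Thus $\chi(T_a^2)=\langle\theta^3,[W']\rangle$ for a class $\theta\in H^1(W';\F)$ which is non-zero on $a$.

The manifold $W'$ is a circle bundle over the torus, with fibre $a$ and Euler number $\pm2$. So it is the pull-back of $\RP^3\to S^2$ along a map of degree $\pm1$. Write $\theta=\theta_0+\theta_1$, with $\theta_0$ coming from the generator of $H^1(\RP^3;\F)$ and $\theta_1$ from the torus. Then $\theta_1^2=0$, and $\theta_0^2\theta_1=\Sq^1(\theta_0\theta_1)=0$ because $W'$ is orientable. Therefore $\theta^3=\theta_0^3\neq0$.
\end{proof}

The Borel construction $X_{h\Gamma}$ is a finite cover of $B\Gamma$ with components of the form $B\Gamma_I$. We regard $\chi$, $\mu$ and $\eta$ as classes on it, the last one with coefficients in $\bH\supset I$. We define
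\[
\Xi=\tr\bigl(\chi\,\mu^{g-2}\,\eta\bigr)\in H^{2g-2}(\Gamma;\bH).
\]

\section{Non-vanishing of $\phi_*$}
We now prove theorem \ref{thm:nonvanishing}. The case $g=2$ is treated in subsection \ref{subsec:two}. Until then let $r\geq2$, $N=2^r$ and $g=2^{r-1}+1$, so that $2g+1=N+3$ and $2g-2=N$.

Let $\Pi_0=\langle\Delta_3^2\rangle\times\Br_N$, where the factors act on the first three and on the last $N$ strands. Let $\Pi=\langle\sigma_1\rangle\times\Pi_0\subset\Br_{N+3}$, and put $a=c_1$ and $b=c_2$. The group $\Pi$ preserves $\Z a\subset\H$: the element $\Delta_3^2$ acts on it as $-1$, and the other two factors act trivially.

The chain complex of $\langle\Delta_3^2\rangle$ with coefficients in $\Z a$ is $\Z\xrightarrow{2}\Z$. So reduction mod $2$ followed by projection is an isomorphism $H_*(\Pi_0;\Z a)\cong H_*(\Br_N;\F)$. Let $\tilde x$ correspond to $x_r$, and let
\[
y\in H_N(\Br_{N+3};\H)
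\]
be the image of $[\sigma_1]\times\tilde x$. We will show that $\langle\Xi,\phi_*y\rangle=1$, where coefficients are paired by $\omega$.

\subsection{Reduction to the symmetric group}
Restrict $\Xi$ to $\Pi$ and apply the invariant functional $\omega(-,a)$. The result is the transfer of $\chi\mu^{g-2}\eta_a$ along $X_{h\Pi}\to B\Pi$, where $\eta_a=\omega(\eta,a)$. Since $\eta$ has coefficients in $I$, only the subset $X'=\{I\in X\mid\omega(I,a)\neq0\}$ contributes.

Write $\bH=\langle a,b\rangle\perp U$. The subspace $U$ consists of the vectors whose first three coordinates agree, and the last $N$ coordinates identify it with $\F^N$. The group $\Pi_0$ fixes $a,b\in\bH$ and acts on $U$ through $\Sym_N$. Let $Y$ be the set of affine planes $\Lambda\subset U$ whose direction $J$ is isotropic.

If $I\in X'$, then $a\notin I$. So $I$ maps isomorphically onto its image $\bar I$ in $\bH/a=\F b\oplus U$. This image is the span of $b+\Lambda$ for a unique $\Lambda\in Y$. Conversely, let $\Lambda=m+J\in Y$. The isotropic lifts of $\bar I$ are the graphs of the linear maps $\bar I\to\F a$ which send each $j\in J$ to $\omega(j,m)a$. There are two of them, and $\sigma_1$ exchanges them. Hence $X'/\langle\sigma_1\rangle=Y$.

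It follows that $X'_{h\Pi}\to Y_{h\Pi_0}$ is a circle bundle whose fibres represent $\sigma_1^2$. By lemma \ref{lem:chi}, the class $\chi$ has integral $1$ on each fibre. The classes $\mu$ and $\eta_a$ depend only on the local system $\bar I$ and its functional $\omega(-,a)$, whose kernel is $J$. They are therefore pulled back from $Y_{h\Pi_0}$, and indeed from $Y_{h\Sym_N}$.

We can integrate along the fibres of $X'_{h\Pi}\to B\Pi_0$ in two steps, passing either through $B\Pi=S^1\times B\Pi_0$ or through $Y_{h\Pi_0}$. Comparing the results gives
\begin{equation}\label{eq:reduction}
\langle\Xi,\phi_*y\rangle=\langle\Theta,x_r\rangle,
\end{equation}
where $\Theta\in H^{N-1}(\Sym_N;\F)$ is the transfer of $\mu^{g-2}\eta_a$ along $Y_{h\Sym_N}\to B\Sym_N$.

\subsection{Restriction to the regular subgroup}
Let $V=(\Z/2)^r\subset\Sym_N$ be as in (B2). We identify $U$ with the space of functions $V\to\F$, and $H^*(V;\F)$ with the polynomial ring on $V^*$. The transfer from a proper subgroup of $V$ is zero in mod $2$ cohomology. So $\Theta|_V$ is the sum of the classes $\mu^{g-2}\eta_a$ over the $V$-invariant planes $\Lambda=m+J\in Y$.

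By lemma \ref{lem:eta}, the kernel of $\eta_a\in V^*$ consists of the elements acting trivially on $J$. We may thus assume that $V$ acts non-trivially on $J$. It then acts through a transvection. The fixed vector is the constant function $\one$, and the other elements of $J$ are affine functions. So $J=\langle\one,\ell\rangle$ for a unique non-zero $\ell\in V^*$, and $\eta_a=\ell$. Every such $J$ is isotropic, because $r\geq2$.

The plane $m+J$ is invariant when all differences $D_vm=m(\,\cdot+v)-m$ lie in $J$. In that case $(v,v')\mapsto D_{v'}D_vm$ is an alternating bilinear form of rank at most one, hence zero, and $m$ is affine. The invariant planes with direction $J$ are therefore indexed by $m\in V^*/\ell$.

For such a plane, $v\in V$ acts on $\bar I$ by
\[
\one\mapsto\one,\qquad \ell\mapsto\ell+\ell(v)\one,\qquad b+m\mapsto b+m+m(v)\one .
\]
It fixes the four functionals vanishing on $\one$, and translates the other four by $(\ell(v),m(v))$. So $\rho|_V$ has total Stiefel--Whitney class $(1+\ell)(1+m)(1+\ell+m)$, and $\mu=\ell^2+\ell m+m^2$. We obtain
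\begin{equation}\label{eq:sum}
\Theta|_V=\sum_{\ell\neq0}\ \ell\sum_{m\in V^*/\ell}(\ell^2+\ell m+m^2)^{2^{r-1}-1}.
\end{equation}

For any finite additive subgroup $Z$ of a polynomial ring over $\F$, and any element $c$ of the ring, we have the classical identity
\[
\sum_{z\in Z}(c+z)^{|Z|-1}=\prod_{z\in Z\setminus0}z .
\]
Indeed, $L(\lambda)=\prod_{z\in Z}(\lambda+z)$ is an additive polynomial, so its derivative $L'$ is the constant on the right. Now compare the coefficients of $\lambda^{-|Z|}$ in $\sum_z(\lambda+c+z)^{-1}=L'/L(\lambda+c)$.

We apply this with $c=\ell^2$ and $Z=\{m(m+\ell)\mid m\in V^*\}\cong V^*/\ell$. The inner sum in \eqref{eq:sum} becomes the product of all linear forms other than $0$ and $\ell$. Each $\ell$ thus contributes $\prod_{m\neq0}m$, and there is an odd number of them. So
\[
\Theta|_V=\prod_{m\in V^*\setminus0}m=w_{N-1}|_V .
\]
By (B2) and (B1) we get $\langle\Theta,x_r\rangle=\langle w_{N-1},x_r\rangle=1$. By \eqref{eq:reduction}, $\phi_*y\neq0$. This proves theorem \ref{thm:nonvanishing} for $g\geq3$.

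\subsection{Genus two}\label{subsec:two}
We show that $[T_{c_1},T_{c_3}]\otimes c_1$, which lies in the image of $\phi_*$, is non-zero in $H_2(\Gamma_{2,1};\H)$. Let $\gamma$ be a based loop homologous to $c_1$ and disjoint from $c_1\cup c_3$. Under \eqref{eq:shift} our class is, up to sign, the image of the abelian cycle $\zeta=[\gamma,T_{c_1},T_{c_3}]$ of the group $\pi_1(\cS_2)=\pi_1(\Sigma_{2,1})\rtimes\Gamma_{2,1}$. As $\zeta$ projects to zero in $H_3(\Gamma_{2,1})$, it suffices to prove that $\zeta\neq0$.

Recall that $\mathrm{Sp}_4(\F)\cong\Sym_6$, and that $\bH$ is the module of even vectors in $\F^6$ modulo $(1,\dots,1)$. Signed permutation matrices thus give a homomorphism
\[
\pi_1(\cS_2)\to\bH\rtimes\Sym_6\subset PO(6).
\]

We have $\pi_1PSO(6)=\Z/4$, and a reflection acts on this group by inversion. Hence the integral cohomology of $BPSO(6)$ in degrees $0,\dots,3$ is $\Z,0,0,\Z/4$. Consider the spectral sequence of $BPSO(6)\to BPO(6)\to B\Z/2$, with integer coefficients twisted by the determinant. The generator of $\Z/4$ lies in $E_2^{0,3}$, and it survives because the fibration has a section. Let $\kappa\in H^3(BPO(6);\F)$ be the reduction of a class extending it.

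Since $\pi_1SO(6)\to\pi_1PSO(6)$ is injective, $\kappa$ pulls back to $w_3$ on $BSO(6)$. Its pull-back to $BO(6)$ is killed by $\Sq^1+w_1$, so it equals $w_3$ or $w_3+w_1^3$.

The images of $\gamma$, $T_{c_1}$ and $T_{c_3}$ lift to the commuting matrices $\mathrm{diag}(-1,-1,1,1,1,1)$, $(1\,2)$ and $(3\,4)$ in $O(6)$. Let $\theta_1,\theta_2,\theta_3$ be the corresponding basis of $H^1(\Z^3;\F)$. The non-trivial characters in this representation of $\Z^3$ are $\theta_1$, $\theta_1+\theta_2$ and $\theta_3$. So $w_3=\theta_1\theta_2\theta_3$ and $w_1^3=0$. Hence $\langle\kappa,\zeta\rangle=1$, which completes the proof of theorem \ref{thm:nonvanishing}. \qed

\end{document}
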